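# Wach modules from normalised traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Abhinandan's equivalence between relative Wach modules and lattices in relative crystalline representations. The Wach module is defined by an explicit intersection, and a uniform bound on Tate's normalised traces shows that this intersection is large enough. The proof works directly over the base ring, for all primes and all weights. It does not use the case of a field, overconvergence, slope filtrations, Breuil–Kisin modules or prisms.

## 1. Introduction

Let $p$ be a prime and $\kappa$ a perfect field of characteristic $p$. Let $R$ be the $p$-adic completion of an étale $W(\kappa)\langle X_1^{\pm1},\dots,X_d^{\pm1}\rangle$-algebra, with non-empty geometrically integral special fibre. In an algebraic closure of $\operatorname{Frac}R$, let $\bar R$ be the union of the finite $R$-algebras that are étale after inverting $p$. Let $R_\infty\subset\bar R$ be generated by the $p$-power roots of $1,X_1,\dots,X_d$. Put

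$$G=\operatorname{Gal}(\bar R[1/p]/R[1/p]),\quad H=\operatorname{Gal}(\bar R[1/p]/R_\infty[1/p]),\quad \Gamma=G/H\cong\mathbb Z_p(1)^d\rtimes\mathbb Z_p^\times .$$

Fix $\varepsilon=(1,\zeta_p,\dots)$ and $X_i^\flat=(X_i,X_i^{1/p},\dots)$ in $\bar R^\flat$, and put

$$\mathbb A=W(\bar R^\flat),\quad \mathbb W=W(\bar R^\flat[1/p^\flat]),\quad q=[\varepsilon],\quad \mu=q-1,\quad [p]_q=\varphi(\mu)/\mu .$$

Let $\iota:R\to\mathbb A$ be the $W(\kappa)$-algebra map with $\iota(X_i)=[X_i^\flat]$ and $\theta\iota=\mathrm{id}$, where $\theta$ is Fontaine's map. It identifies $A=R[[\mu]]$ with a subring of $\mathbb A^H$ stable under $\varphi$ and $\Gamma$. Let $\mathcal E\subset\mathbb W$ be the $p$-adic completion of $A[1/\mu]$. In [A3], $A$ and $\mathcal E$ are called $A_R^+$ and $A_R$.

**Definition.** A *Wach module* is a finitely generated $A$-module $N$ with a semilinear action of $\Gamma$ such that:

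- **(W1)** the sequences $(p,\mu)$ and $(\mu,p)$ are regular on $N$;
- **(W2)** $\Gamma$ acts trivially on $N/\mu N$;
- **(W3)** $N$ is equipped with a $\Gamma$-equivariant isomorphism $(\varphi^*N)[1/[p]_q]\cong N[1/[p]_q]$.

Morphisms are $A$-linear and commute with $\varphi$ and $\Gamma$. This is the category of [A3, §3.2]; the formulation of (W3) with weights is recalled in §6. Neither projectivity nor continuity is assumed.

**Theorem** ([A3, Theorem 1.5]). *The functor $N\mapsto T(N)=(\mathbb W\otimes_AN)^{\varphi=1}$ is an equivalence from Wach modules to $G$-stable $\mathbb Z_p$-lattices in crystalline representations of $G$. A quasi-inverse sends $T$ to the unique Wach module $N(T)$ inside the étale $(\varphi,\Gamma)$-module $M(T)$ such that $\mathcal E\otimes_AN(T)=M(T)$.*

### Previous proofs

For $d=0$ the theorem is due to Wach [Wa], Colmez [C2] and Berger [Be], following Fontaine [Fo]. I know of two proofs in general.

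1. Abhinandan [A3] deduces it from the case of the discrete valuation ring $(R_{(p)})^\wedge$, by a gluing argument adapted from [DLMS] and computations from [A1]. That case is the subject of the 64-page paper [A2]. It uses the case $d=0$, constructions of Kisin and Kisin–Ren [KR], and the overconvergence theorem of Andreatta–Brinon [AnB].
2. Abhinandan [A4] proves that Wach modules are equivalent to analytic prismatic $F$-crystals. One can then apply the classification of crystalline local systems by Du–Liu–Moon–Shimizu [DLMS] or Guo–Reinecke [GR].

The recent logarithmic version of Abhinandan–Benois [AB] takes the theorem as an input.

### What is new

The new contribution is the proof, which uses none of these results. Its inputs, listed in §2, are Andreatta's equivalence for arbitrary representations and the basic formalism of relative period rings. The proof in [A3] also starts from these.

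Here is the idea. Let $\mathbb B=B^+_{\max}$, let $\mathcal B$ be the closure of $A[1/p]$ in $\mathbb B$, and let $D$ be the crystalline module of $T[1/p]$. We show that

$$N(T)=(\mathcal B\otimes_RD)\cap(\mathbb A[1/\mu]\otimes T).\tag{1}$$

The difficulty is to produce elements of this intersection. For every $T$, the module $(\mathbb A\otimes T)^H$ is large, bounded and stable under $\varphi^{-1}$. Take $x$ in it, and let $\tau_n$ be the normalised traces on $\mathbb B^H\otimes D$. These are uniformly bounded, so $\tau_n(\varphi^{-n}x)$ is a *bounded* backward Frobenius orbit starting at $\tau_0(x)\in\mathcal B\otimes D$. A short lemma then forces $\tau_0(x)$ into $\mathbb A[1/p\mu]\otimes T$.

Formula (1) also gives the filtered isomorphism $(N/\mu N)[1/p]\cong D$ of [A3, Theorem 1.9] in a few lines (§8). We do not reprove the purity theorem that [A3] derives as an application.

### Ideas taken from elsewhere

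Normalised traces are due to Tate [Ta]. The ring $B^+_{\max}$ and traces on such period rings come from Colmez [C1]. For $d=0$, producing elements by means of the operator $\psi$ goes back to [C2]. Berger–Breuil [BB] study bounded $\psi$-compatible sequences with $\mathrm{Fil}^0$ conditions, with Wach modules as an input.

Section 6 combines a $\psi$-argument in the style of [C3] with Berger's uniqueness argument [Be]. Section 7 follows the strategy of [Wa] and [A1]: find invariant vectors on a small disc, then enlarge the disc by Frobenius.

## 2. Notation and quoted results

Put $\nu=\varphi^{-1}(\mu)$, $\xi=\mu/\nu$ and $t=\log q$. For $g\in G$, write $g(q)=q^{\chi(g)}$ and $g[X_i^\flat]=q^{c_i(g)}[X_i^\flat]$. Let $\gamma_i\in\Gamma$ multiply $[X_i^\flat]$ by $q$ and fix $q$ and the other $[X_j^\flat]$.

All period rings are those of $\bar R$. The rings with a prefix $\mathcal O$ have their own $R$-algebra structure. On all other period rings $R$ acts through $\iota$. Tensor products with $T$ or $V$ are over $\mathbb Z_p$, and those with $D$ are over $R$.

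**(F1) Perfectoid rings** ([An], [Br, Chapters 2, 3, 5]). The $p$-adic completions $\hat{\bar R}$ and $\hat R_\infty$ are perfectoid, and $(\hat{\bar R})^H=\hat R_\infty$. Thus $\mathbb A^H=W(R_\infty^\flat)$, and $\theta$ gives $\mathbb A/\xi=\hat{\bar R}$ and $\mathbb A^H/\xi=\hat R_\infty$. In $\mathbb A$ and $\mathbb A^H$, the sequences $(p,\xi)$ and $(p,\mu)$ are regular in either order and define the same complete topology. In particular $\mathbb A\cap\xi^kB_{\rm dR}^+=\xi^k\mathbb A$ for $k\ge0$.

**(F2) Étale $(\varphi,\Gamma)$-modules** ([An, Lemma 7.10, Theorem 7.11]). Consider finitely generated $p$-torsion-free $\mathcal E$-modules $M$ with an isomorphism $\varphi^*M\cong M$ and a commuting continuous semilinear action of $\Gamma$. They are projective. The functor $M\mapsto(\mathbb W\otimes_{\mathcal E}M)^{\varphi=1}$ is an equivalence onto the finite free $\mathbb Z_p$-representations of $G$. Its inverse $T\mapsto M(T)$ satisfies $\mathbb W\otimes_{\mathcal E}M(T)=\mathbb W\otimes T$, compatibly with $\varphi$ and $G$.

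**(F3) Period rings** ([Br, Chapters 5, 6]). We have $\mathcal OB_{\rm dR}^+=B_{\rm dR}^+[[u_1,\dots,u_d]]$, where $u_i=\log(X_i/[X_i^\flat])$. The filtration is $(t,u)$-adic, the connection has components $\nabla_i=\partial/\partial u_i$, and $g(u_i)=u_i-c_i(g)t$.

The subring $\mathcal OA_{\rm cris}$ is $p$-adically complete, and its divided power ideal contains $\mu$ and the $u_i$. The element $t/\mu$ is a unit of $A_{\rm cris}$. The ring $\mathcal OB_{\rm cris}=\mathcal OA_{\rm cris}[1/t]$ has $G$-invariants $R[1/p]$.

**(F4) Crystalline representations** ([Br, §§8.2–8.4]). Let $V$ be a $p$-adic representation and $D=(\mathcal OB_{\rm cris}\otimes V)^G$. The map $\mathcal OB_{\rm cris}\otimes D\to\mathcal OB_{\rm cris}\otimes V$ is injective, and $V$ is called *crystalline* if it is bijective.

In that case $D$ and the graded pieces of its finite filtration are finite projective over $R[1/p]$, and $\varphi^*D\cong D$. Moreover $\mathcal OB_{\rm dR}\otimes D\cong\mathcal OB_{\rm dR}\otimes V$ is a filtered isomorphism. (This is the non-horizontal part of [Br, Proposition 8.4.3]. Its horizontal variant fails [Sh, Example 4.31] and is not used.)

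**(F5) Connections** ([Br, Proposition 7.1.2]). A finitely generated $R[1/p]$-module with an integrable connection is projective.

Let $s:\mathcal OB_{\rm dR}\to B_{\rm dR}$ be evaluation at $u=0$. It is induced by $\iota\otimes1:R\otimes\mathbb A\to\mathbb A$. So it restricts to $\iota$ on $R$, and to a map $\mathcal OB_{\rm cris}\to B_{\rm cris}$ commuting with $\varphi$ and $H$. It maps $\mathrm{Fil}^k$ onto $\xi^kB_{\rm dR}^+=\mu^kB_{\rm dR}^+=t^kB_{\rm dR}^+$.

## 3. One Banach ring

Put $Z=\xi/p$. Let $\mathbb A_{\max}$ be the $p$-adic completion of $\mathbb A[Z]\subset\mathbb A[1/p]$. Let $\mathbb B=\mathbb A_{\max}[1/p]$ be the Banach algebra with this unit ball, and let $\mathcal B$ be the closure of $A[1/p]$ in $\mathbb B$.

Since $(p,\xi)$ is regular, $\mathbb A[Z]$ is presented over $\mathbb A$ by the single relation $pZ=\xi$. So $\mathbb A_{\max}/p=(\bar R/p)[Z]$ is a polynomial ring. Also $\xi=\nu^{p-1}+p\eta$ with $\eta\in\mathbb Z[\nu]$. Therefore

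$$w:=\mu^{p-1}/p^p=Z^{p-1}(Z-\eta)\tag{2}$$

is an element of $A[1/p]$ which is a *monic* polynomial of degree $p$ in $Z$.

The element $\mu/p=\nu Z$ is topologically nilpotent, since $(\mu/p)^{p-1}=pw$. Both $[p]_q/p$ and $t/\mu$ lie in $1+(\mu/p)\mathbb Z_p[[\mu/p]]$, so they are units of $\mathbb A_{\max}$ and of $\mathcal B$. Hence $\varphi$ acts on $\mathbb A_{\max}$, $\mathcal B$ and $\mathbb B[1/\mu]$, and $\varphi(\mu)\in p\mu\mathbb A_{\max}$. The group $G$ acts on these rings too.

**Lemma 3.1.**

1. *$\mathbb B\subset B_{\rm dR}^+$, and $\mathbb B\cap\xi^kB_{\rm dR}^+=\xi^k\mathbb B$ for $k\ge0$.*
2. *$\mathbb B$ induces the $(p,\mu)$-adic topology on $\mathbb A$. In particular $\mathbb A$ is closed in $\mathbb B$.*
3. *Multiplication by $\mu$ is a closed embedding $\mathbb B\to\mathbb B$.*
4. *$p^{pk}\mathbb A_{\max}\subset\mathbb A+\mu^k\mathbb A_{\max}$ for $k\geq 0$, and $\mathbb A[1/\mu]\cap\mathbb B=\mathbb A$.*
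5. *$\mathbb A_{\max}^H$ is the $p$-adic completion of $\mathbb A^H[Z]$.*
6. *$\theta$ induces $\mathcal B/\mu\mathcal B=R[1/p]$. Hence $\mathcal B[1/\mu]\cap B_{\rm dR}^+=\mathcal B$.*

*Proof.* (1) The quotient $\mathbb A[Z]/Z=\hat{\bar R}$ is $p$-torsion-free and complete. So $Z$ is a non-zero-divisor of $\mathbb A_{\max}$, with the same quotient. It follows that $\mathbb B/\xi^k=\mathbb A[1/p]/\xi^k$ and $\mathbb A_{\max}\cap\xi^k\mathbb B=Z^k\mathbb A_{\max}$. A non-zero element of $\bigcap_k\xi^k\mathbb B$, suitably scaled, would reduce modulo $p$ to a non-zero polynomial divisible by every $Z^k$. So this intersection is zero.

(2) Suppose $a=\sum_{i=0}^na_ip^{n-i}\xi^i$, with $a_i\in\mathbb A$, lies in $p^{n+1}\mathbb A_{\max}$. Then $\sum a_iZ^i$ vanishes in $(\bar R/p)[Z]$, so every $a_i$ lies in $(p,\xi)$. By induction, $\mathbb A\cap p^n\mathbb A_{\max}=(p,\xi)^n$.

(3) By formula (2), $w$ is a non-zero-divisor modulo $p$. So multiplication by $w$ is an isometry, and $\mu$ divides $w$ in $\mathbb B$.

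(4) Euclidean division by $w^k$ gives $p^{pk}\mathbb A[Z]\subset\mathbb A+\mu^k\mathbb A[Z]$. Summing $p$-adic series gives the first claim.

The ring $\mathbb A/\mu$ is $p$-torsion-free and $p$-adically complete. By the case $k=1$, the map $\mathbb A[1/p]\to(\mathbb A/\mu)[1/p]$ is bounded on $\mathbb A[Z]$. So it extends to an $\mathbb A$-linear map on $\mathbb B$, which kills $\mu\mathbb B$. Thus $\mathbb A\cap\mu\mathbb B=\mu\mathbb A$, and the second claim follows.

(5) Let $x\in\mathbb A_{\max}^H$. By (F1), $\theta(x)\in\theta(\mathbb A^H)$. So $x=a+Zx'$ with $a\in\mathbb A^H$ and $x'\in\mathbb A_{\max}^H$. Induction on the degree of $x$ modulo $p$ shows that $\mathbb A^H[Z]/p\to\mathbb A_{\max}^H/p$ is onto. It is injective because $(R_\infty/p)[Z]\subset(\bar R/p)[Z]$.

(6) The subring $R[1/p]$ is closed in $\hat{\bar R}[1/p]$, so $\theta(\mathcal B)=R[1/p]$. The continuous map $1-\iota\theta$ sends $A[1/p]$ into $\mu\mathcal B$, which is closed by (3). So it sends $\mathcal B$ into $\mu\mathcal B$. ∎

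Since $\xi^k/k!=(p^k/k!)Z^k$, we have $B_{\rm cris}\subset\mathbb B[1/\mu]$.

The rings $\mathbb A[1/p\varphi^n(\mu)]$ embed both in $\mathbb B[1/\mu]$ and in $\mathbb W[1/p]$, compatibly with $\varphi$ and $G$. Whenever we move an element or an identity from one side to the other, its coordinates lie in one of these common subrings.

**Lemma 3.2 (bounded backward orbits).** *Let $h\ge0$ and $y_0,y_1,\ldots\in\mu^{-h}\mathbb A_{\max}$. Suppose that $\varphi(y_n)=y_{n-1}$ and $y_n\in B_{\rm dR}^+$ for all $n\ge1$. Then $p^{p(h+1)}y_0\in\mu^{-h}\mathbb A$.*

*Proof.* Put $E_j=\mu^{-h}\mathbb A+p^j\mu\mathbb A_{\max}$. Since $\mathbb A\cap\xi^hB_{\rm dR}^+=\xi^h\mathbb A$, we have

$$E_j\cap B_{\rm dR}^+=\nu^{-h}\mathbb A+p^j\mu\mathbb A_{\max},\qquad\text{so}\qquad\varphi(E_j\cap B_{\rm dR}^+)\subset E_{j+1}.$$

By Lemma 3.1(4), $p^{p(h+1)}y_n\in E_0$. Applying $\varphi$ $n$ times gives $p^{p(h+1)}y_0\in E_n$. This holds for every $n$, and $\bigcap_nE_n=\mu^{-h}\mathbb A$ by Lemma 3.1(2). ∎

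## 4. Traces

For $\alpha\in\mathbb Z[1/p]^{d+1}$, put $U^\alpha=q^{\alpha_0}[X_1^\flat]^{\alpha_1}\cdots[X_d^\flat]^{\alpha_d}$. The ring $A_n=\varphi^{-n}(A)$ is free over $A$ on the $U^\alpha$ with $\alpha\in I_n:=(p^{-n}\mathbb Z\cap[0,1))^{d+1}$. The $(p,\xi)$-adic completion of $\bigcup_nA_n$ is $\mathbb A^H$, because $(p,\xi)$ is regular on both rings, with quotient $R_\infty/p$.

Let $\tau_n:\mathbb A^H\to A_n$ be the continuous $A$-linear map that fixes $U^\alpha$ if $p^n\alpha\in\mathbb Z^{d+1}$ and kills it otherwise. It is $A_n$-linear, and

$$\varphi\tau_{n+1}=\tau_n\varphi,\qquad\tau_n(x)=\sum_{\alpha\in I_n}U^\alpha\tau_0(U^{-\alpha}x),\qquad\lim_n\tau_n(x)=x.\tag{3}$$

**Lemma 4.1.** *The $\tau_n$ extend to operators on $\mathbb B^H$ of norm at most $p^{p-1}$, and (3) remains true. The operator $\tau_0$ is a projector onto $\mathcal B$. For $n\ge1$, $\tau_n$ preserves each $\mathbb B^H\cap\xi^kB_{\rm dR}^+$.*

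*Proof.* For $n\ge1$ we have $\xi\in A_n$, so $\tau_n$ preserves $\mathbb A^H[Z]$. For $n=0$, formula (2) gives $p^{p-1}\mathbb A^H[Z]\subset\mathbb A^H[w]$, and $\tau_0$ maps the latter ring into $A[w]\subset\mathbb A^H[Z]$.

The extension exists by Lemma 3.1(5). The identities (3) and the claim about $\tau_0$ follow from density and the uniform bound. Finally, $\mathbb B^H\cap\xi^kB_{\rm dR}^+=\xi^{\max(k,0)}\mathbb B^H$ by Lemma 3.1(1). ∎

The $\tau_n$ also extend to $\mathbb W^H$, which is the $p$-adic completion of $\mathbb A^H[1/\mu]$. There they are continuous, and converge pointwise to the identity, for the weak topology.

For the rest of this section, $T$ is *any* finite free $\mathbb Z_p$-representation of $G$. Put

$$M=M(T),\qquad\tilde M=(\mathbb W\otimes T)^H=\mathbb W^H\otimes_{\mathcal E}M,\qquad\tilde M^+=(\mathbb A\otimes T)^H .$$

The $\varphi$-stable $A$-modules $\Omega_m=\tilde M\cap((\mu^m\mathbb A+p^m\mathbb W)\otimes T)$ form a basis of neighbourhoods of $0$ for the weak topology of $\tilde M$.

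Since $M$ is projective, there are finitely many $m_j\in M$ and $m_j^\vee\in M^\vee\subset\mathbb W\otimes T^\vee$ with $x=\sum_j\langle x,m_j^\vee\rangle m_j$ for all $x\in\mathbb W\otimes T$. This formula shows that $\bigcup_nA_nM$ is dense in $\tilde M$. It also shows that the $\mathcal E$-linear projector

$$\tau^{\rm et}=\tau_0\otimes1:\tilde M\to M$$

is continuous. In particular $M$ is closed in $\tilde M$.

**Lemma 4.2.** *The map $\tilde M^+[1/\mu]\to\tilde M/p$ is surjective.*

*Proof.* Put $\varpi=\varepsilon-1$ and $K_n=(W_n(\bar R^\flat)\otimes T)^H$. Then $\tilde M^+=\varprojlim K_n$ and $\tilde M/p=K_1[1/\varpi]$. Frobenius is bijective on each $K_n$.

Fix $n$. Choose $k$ such that, modulo $p^{n+1}$, all $[\varpi]^km_j$ and $[\varpi]^km_j^\vee$ have coordinates in $W_{n+1}(\bar R^\flat)$. For $x\in K_n$,

$$[\varpi]^{2k}x=\sum_j\langle x,[\varpi]^km_j^\vee\rangle\,[\varpi]^km_j .$$

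The coefficients lie in $W_n(R_\infty^\flat)$, so they lift to $W_{n+1}(R_\infty^\flat)$. Thus $[\varpi]^{2k}$ kills the cokernel of $K_{n+1}\to K_n$. Applying powers of $\varphi^{-1}$, we see that $[\varpi^a]$ kills it for every positive $a\in\mathbb Z[1/p]$.

So every element of $[\varpi^{1/p^{n-1}}]K_n$ lifts to $[\varpi^{1/p^n}]K_{n+1}$. Hence every element of $\varpi K_1$ lifts to $\tilde M^+$. As $\mu\equiv\varpi$ modulo $p$, the lemma follows. ∎

**Lemma 4.3.** *If $P\subset\tilde M$ is a finitely generated $A$-module with $P\subset A\varphi(P)$, then $P\subset M$.*

*Proof.* Fix $m$. By density and finite generation, $P\subset A_nM+\Omega_m$ for some $n$. Then $P\subset A\varphi^n(P)\subset M+\Omega_m$. Since $M$ is closed, $P\subset M$. ∎

## 5. From crystalline representations to Wach modules

Keep this notation. Suppose that $V=T[1/p]$ is crystalline of dimension $r$, with $D$ as in (F4). Base change along $s$ gives an identification

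$$\mathbb B[1/\mu]\otimes D=\mathbb B[1/\mu]\otimes V,$$

compatible with $\varphi$, under which $H$ fixes $D$. Split the filtration, so that $\mathrm{Fil}^kD=\bigoplus_{i\ge k}D^i$. Applying $s$ to $\mathrm{Fil}^0$ of the filtered isomorphism in (F4) gives

$$B_{\rm dR}^+\otimes V=\bigoplus_i\xi^{-i}B_{\rm dR}^+\otimes D^i.\tag{4}$$

In $\mathcal OB_{\rm dR}\otimes V$, an element $\delta\in D$ has the Taylor expansion $\sum_{k\in\mathbb N^d}u^ks(\nabla^k\delta)/k!$. For $g\in G$, the map $gsg^{-1}$ is evaluation at $u_i=c_i(g)t$, and it sends $\delta$ to $g(s\delta)$. So under our identification

$$g(\delta)\equiv\delta+t\sum_ic_i(g)\nabla_i\delta\pmod{t^2B_{\rm dR}^+\otimes D}.\tag{5}$$

**Proposition 5.1.** *The module $N=(\mathcal B\otimes D)\cap(\mathbb A[1/\mu]\otimes T)$ is a Wach module contained in $M$, and $\mathcal E\otimes_AN=M$. The map $\theta\otimes1$ induces a $\varphi$-equivariant isomorphism $(N/\mu N)[1/p]\cong D$ which takes $(\gamma_i-1)/\mu$ to $\nabla_i$.*

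*Proof.* Replacing $T$ by the Tate twist $T(k)$ replaces $D$ by $t^{-k}D(k)$. Since $t/\mu\in\mathcal B^\times$, it replaces $N$ by $\mu^{-k}N(k)$. This does not affect the assertions. So we may assume that, for some $h\ge0$,

$$\mathbb B\otimes V\ \subset\ \mathbb B\otimes D\ \subset\ \mu^{-h}\mathbb B\otimes V.$$

These are linear maps of finite projective $\mathbb B$-modules, so they are continuous. By Lemma 3.1(3) they are topological embeddings. Thus boundedness and convergence mean the same thing in all three modules.

*Step 1: $N$ is finitely generated and satisfies (W1).* By Lemma 3.1(4), $\mu^hN\subset\tilde M^+$. In particular $N$ is bounded. By definition $N\cap\mu(\mathcal B\otimes D)=\mu N$. So $\theta\otimes1$ embeds $N/\mu N$ in $D$, by Lemma 3.1(6).

The image is a bounded $R$-submodule of $D$, hence finitely generated. As $A$ is $\mu$-adically complete and $N$ is $\mu$-adically separated, $N$ is finitely generated. The module $N$ has no $p$- or $\mu$-torsion and $N/\mu N$ has no $p$-torsion, which gives (W1).

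*Step 2: traces land in $N[1/p]$.* Let $\tau_n$ act on $\mathbb B^H\otimes D$ as $\tau_n\otimes1$. The identities (3) still hold. The module $\tilde M^+$ is a bounded subset of $\mathbb B^H\otimes D$, and it is stable under $\varphi^{-1}$. For $x\in\tilde M^+$, put

$$y_n=\tau_n(\varphi^{-n}x).$$

Then $\varphi(y_n)=y_{n-1}$. By Lemma 4.1, the $y_n$ are bounded independently of $n$ and $x$. Since $\varphi^{-n}x\in B_{\rm dR}^+\otimes V$, the same lemma and (4) give $y_n\in B_{\rm dR}^+\otimes V$ for $n\ge1$.

Apply Lemma 3.2 to the coordinates of the $y_n$ in a basis of $T$, after scaling by a fixed power of $p$. We obtain $\ell$, independent of $x$, with $p^\ell y_0\in\mu^{-h}\mathbb A\otimes T$. Also $y_0\in\mathcal B\otimes D$. Therefore

$$P:=\tau_0(\tilde M^+)\subset p^{-\ell}N .$$

In particular $P$ is a finitely generated $A$-submodule of $\tilde M[1/p]$.

*Step 3: $\tau_0=\tau^{\rm et}$ on $\tilde M^+$.* Let $x\in\tilde M^+$. By (3),

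$$\tau_0(x)=\varphi\tau_1(\varphi^{-1}x)=\sum_{\alpha\in I_1}U^{p\alpha}\,\varphi\big(\tau_0(U^{-\alpha}\varphi^{-1}x)\big).$$

So $P\subset A\varphi(P)$. Lemma 4.3, applied to $p^\ell P$, gives $P\subset M[1/p]$.

The formula $\tau_n(x)=\sum_{\alpha\in I_n} U^\alpha\tau_0(U^{-\alpha}x)$ now shows that

$$\tau^{\rm et}(\tau_nx)=\tau_0(x)\qquad\text{and}\qquad p^\ell\mu^h\tau_n(x)\in\tilde M^+ .$$

The elements $p^\ell\mu^h\tau_n(x)$ tend to $p^\ell\mu^hx$ in $\mathbb B\otimes V$. By Lemma 3.1(2), they also do so in the weak topology. Continuity of $\tau^{\rm et}$ gives $\tau^{\rm et}(x)=\tau_0(x)$.

*Step 4: $\mathcal E\otimes_AN=M$.* Since $\mathbb A[1/\mu]/p=\mathbb W/p$, the definition of $N$ gives $N[1/p]\cap\tilde M=N$. Step 3 gives $P\subset M$, so $P\subset N$. Also $\tau_0$ is the identity on $\mu^hN\subset\tilde M^+$. Hence

$$\mu^hN\subset P\subset N\subset M.\tag{6}$$

The map $N[1/\mu]/p\to M/p$ is injective because $N[1/p]\cap\tilde M=N$. Applying the projector $\tau^{\rm et}$ to Lemma 4.2 shows that it is surjective. So $M$ is the $p$-adic completion of $N[1/\mu]$, which is $\mathcal E\otimes_AN$.

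*Step 5: the action of $\Gamma$.* By Step 3, $M\cap\tilde M^+\subset P$. So $N[1/\mu]=M\cap(\mathbb A[1/\mu]\otimes T)$, which is $G$-stable. By Lemma 3.1(6), $N=N[1/\mu]\cap(B_{\rm dR}^+\otimes D)$.

From (5) and $\theta(\mathcal B)=R[1/p]$ we get $(g-1)(\mathcal B\otimes D)\subset\mu B_{\rm dR}^+\otimes D$ for $g\in G$. Hence $(g-1)N\subset\mu N$. So $N$ is $\Gamma$-stable and satisfies (W2).

*Step 6: reduction modulo $\mu$.* Write $y\in N$ as $\delta+\mu y'$, with $\delta\in D$ and $y'\in\mathcal B\otimes D$. Since $\gamma_i$ fixes $\mu$, (5) shows that $(\gamma_i-1)y/\mu$ reduces to $\nabla_i\delta$. So the submodule $\bar N=(N/\mu N)[1/p]$ of $D$ is stable under the connection. By (F5), $D/\bar N$ is projective.

By Step 4, $N$ has generic rank $r$. Localising at the prime $(\mu)$ shows that $\bar N$ has generic rank $r$ too. Hence $\bar N=D$.

*Step 7: Frobenius.* We have $[p]_q^h\varphi(N)\subset(\mathcal B\otimes D)\cap(\mu^{-h}\mathbb A\otimes T)=N$. This gives a map

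$$(\varphi^*N)[1/[p]_q]\to N[1/[p]_q].$$

It is injective because $\varphi$ is flat and $\varphi^*M\cong M$. Its cokernel $Q$ is killed by $\mu^h$, because (6) and Step 3 give $\mu^hN\subset P\subset A\varphi(N)$.

As $[p]_q\equiv p$ modulo $\mu$, Step 6 identifies $Q/\mu Q$ with the cokernel of $\varphi^*D\to D$, which is zero. So $Q=0$, and (W3) holds. ∎

## 6. Full faithfulness

Let $N$ be any Wach module. Put $M=\mathcal E\otimes_AN$, the $p$-adic completion of $N[1/\mu]$. By (W1), $M$ is $p$-torsion-free and $N/p\subset M/p$. So $N$ is a $p$-adically closed submodule of $M$.

Since $[p]_q\in\mathcal E^\times$, condition (W3) gives $\varphi^*M\cong M$. It identifies $\varphi^*N$ with $A\varphi(N)\subset M$, and for some integers $a\le b$ we have

$$[p]_q^b\,A\varphi(N)\subset N\subset[p]_q^a\,A\varphi(N).$$

This is the formulation of [A3]: the map $\varphi^*(\mu^bN)\to\mu^bN$ is injective, with cokernel killed by $[p]_q^{b-a}$. Conversely, that formulation gives (W3) on inverting $[p]_q$. We use it in the form

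$$\varphi(\mu^bN)\subset\mu^bN,\qquad\mu^aN\subset A\varphi(\mu^aN).\tag{7}$$

The action of $\Gamma$ is automatically continuous. Indeed, put $J=(p,\mu)$ and suppose $\chi(g)\equiv1$ modulo $p$. By (W2), $(g-1)J^kN\subset J^{k+1}N$ for all $k$. By induction, $(g^{p^n}-1)J^kN\subset J^{k+n+1}N$. For fixed $n$, these elements $g^{p^n}$ generate an open subgroup of $\Gamma$.

So (F2) applies: $T(N)$ is a finite free representation and $M=M(T(N))$.

**Proposition 6.1.** *Let $N$ and $N'$ be Wach modules. Every morphism $f:M\to M'$ of the associated $(\varphi,\Gamma)$-modules maps $N$ into $N'$.*

*Proof.* The operator $\psi=\tau^{\rm et}\varphi^{-1}$ on $M'$ satisfies $\psi(z\varphi(y))=\tau_0(\varphi^{-1}z)\,y$ for $z\in A$ and $y\in M'$. In particular $\psi\varphi=1$. By (7), $L=\mu^bN$ is $\varphi$-stable and $L'=\mu^{a'}N'$ is $\psi$-stable.

Fix $m$. For some $k\ge0$ we have $f(L)\subset\mu^{-k}L'+p^mM'$. For large $n$ we have $\varphi^n(\mu)\in(\mu^k,p^m)$, and then

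$$\varphi^n(\mu f(L))\subset\varphi^n(\mu)f(L)\subset L'+p^mM'.$$

Applying $\psi^n$ gives $\mu f(L)\subset L'+p^mM'$. Since $L'$ is closed, $\mu f(L)\subset L'$.

So $f(N)\subset\mu^{-j}N'$ for some $j$. If $j\ge1$, consider the induced map $N/\mu N\to\mu^{-j}N'/\mu^{1-j}N'$. The group $\Gamma$ acts trivially on the source, and by $\chi^{-j}$ on the $p$-torsion-free target. So this map is zero, and we can lower $j$ by one. Hence $f(N)\subset N'$. ∎

## 7. From Wach modules to crystalline representations

**Proposition 7.1.** *If $N$ is a Wach module and $T=T(N)$, then $V=T[1/p]$ is crystalline.*

*Proof.* Let $r=\dim V$, which is the generic rank of $N$.

*Step 1: $N\subset\mu^{-b-1}\mathbb A\otimes T$.* By (7), $\varphi^n(\mu^{b+1}N)\subset\varphi^n(\mu)\mu^bN$, which tends to $0$ in the weak topology of $\mathbb W\otimes T$. Suppose $x=\sum[x_i]p^i\in\mathbb W$ satisfies $\varphi^n(x)\to0$. Then for each $i$ we have $x_i^{p^n}\in\bar R^\flat$ for large $n$. Since $\bar R^\flat$ is perfect, $x\in\mathbb A$. This proves the inclusion.

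Put $\hat A=R[1/p][[\mu]]\subset B_{\rm dR}^+$ and $\hat N=\hat A\otimes_AN$. The inclusion extends to an $\hat A$-linear $G$-equivariant map

$$\beta:\hat N\to\mu^{-b-1}B_{\rm dR}^+\otimes V.$$

Since $[p]_q\in\hat A^\times$, Frobenius acts on $\hat N$, and its image generates $\hat N$.

*Step 2: invariant vectors.* Let $\gamma\in\Gamma$ fix all the $X_i^\flat$ and have $\chi(\gamma)=\lambda:=1+p^2$. It is $R$-linear and acts on $\mu^kN/\mu^{k+1}N$ by $\lambda^k$. So $\gamma-1$ is bijective on $\mu\hat N$. Therefore

$$D:=\hat N^{\gamma=1}\ \cong\ (N/\mu N)[1/p],\qquad\text{and hence}\qquad\hat N=\hat A\otimes D.$$

Let $D_0\subset D$ correspond to $N/\mu N$. The element of $D_0$ congruent to $y\in N$ is

$$\lim_k\ \prod_{i=1}^k\frac{\gamma-\lambda^i}{1-\lambda^i}\,y\ =\ \sum_{l\ge0}\frac{(\gamma-1)(\gamma-\lambda)\cdots(\gamma-\lambda^{l-1})\,y}{(1-\lambda)(1-\lambda^2)\cdots(1-\lambda^l)} .$$

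The $l$-th numerator lies in $\mu^lN$. The denominator has valuation $2l+v_p(l!)\le3l$. So

$$\text{every element of }D_0\text{ has the form }\sum_{l\ge0}(\mu/p^3)^ly_l\text{ with }y_l\in N.\tag{8}$$

By (W2), the operators $\nabla_i=t^{-1}\log\gamma_i$ converge $\mu$-adically on $\hat N$. They commute with each other and satisfy $\nabla_i\varphi=p\varphi\nabla_i$. They commute with $\gamma$, because $\gamma\gamma_i\gamma^{-1}=\gamma_i^\lambda$ and $\gamma(t)=\lambda t$. So they preserve $D$.

Modulo $\mu$, $\nabla_i$ equals $(\gamma_i-1)/\mu$. So it preserves $D_0$ and satisfies the Leibniz rule for $X_i\,\partial/\partial X_i$. By (F5), $D$ is projective. Its rank is $r$, since $\hat N=\hat A\otimes D$.

An element of $\Gamma$ fixing all the $X_i^\flat$ commutes with $\gamma$. So it preserves $D$, and acts trivially on $D$ by (W2). Thus for $g\in G$ and $\delta\in D$,

$$g(\delta)=\gamma_1^{c_1(g)}\cdots\gamma_d^{c_d(g)}\delta=\exp\Big(t\sum_ic_i(g)\nabla_i\Big)\delta.\tag{9}$$

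*Step 3: crystalline periods.* For $\delta\in D$, put

$$e(\delta)=\sum_{k\in\mathbb N^d}\frac{u^k}{k!}\,\beta(\nabla^k\delta)\ \in\ \mathcal OB_{\rm dR}\otimes V.$$

This element is $G$-invariant, by (9) and $g(u_i)=u_i-c_i(g)t$.

Now take $\delta\in D_0$, and write $\nabla^k\delta=\sum_l(\mu/p^3)^ly_{k,l}$ as in (8). Then

$$e(\varphi^3\delta)=\sum_{k,l}\frac{p^{3|k|}}{k!}\,u^k\Big(\frac{\varphi^3(\mu)}{p^3}\Big)^l\varphi^3(y_{k,l}).$$

Since $t/\mu\in A_{\rm cris}^\times$, we have $\varphi^3(\mu)/p^3\in\mu A_{\rm cris}^\times$. By Step 1, $\varphi^3(\mu)^{b+1}e(\varphi^3\delta)$ is therefore a power series in $\mu,u_1,\dots,u_d$ with coefficients in $A_{\rm cris}\otimes T$.

These variables have divided powers, so the series converges $p$-adically in $\mathcal OA_{\rm cris}\otimes T$. This sum agrees with the sum in $\mathcal OB_{\rm dR}^+\otimes V$, because the tails are divisible by increasing powers of the ideal $(\mu,u)$. Hence

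$$e(\varphi^3D_0)\subset(\mathcal OB_{\rm cris}\otimes V)^G .$$

*Step 4: there are enough periods.* The dual $N'=\operatorname{Hom}_A(N,A)$ is a Wach module. Indeed, it is torsion-free and $N'/\mu N'\subset\operatorname{Hom}_R(N/\mu N,R)$, which gives (W1) and (W2). Flatness of $\varphi$ gives (W3). Since $\mathcal E$ and $\hat A$ are flat over $A$, we have $T(N')=T^\vee$, and the module $D'$ attached to $N'$ is the dual of $D$.

The images of Frobenius generate $D$ and $D'$. So we can choose finitely many generators $\delta_i\in\varphi^3D_0$ of $D$ and $\delta'_j\in\varphi^3D'_0$ of $D'$. By Step 3, $\langle e(\delta_i),e(\delta'_j)\rangle$ lies in $(\mathcal OB_{\rm cris})^G=R[1/p]$. Applying $s$ shows that it equals $\langle\delta_i,\delta'_j\rangle$.

Let $Y$ and $Y'$ be the matrices over $\mathcal OB_{\rm cris}$ whose columns are the coordinates of the $e(\delta_i)$ and the $e(\delta'_j)$ in dual bases of $T$ and $T^\vee$. Both have $r$ rows, and

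$$Y^{\mathsf T}Y'=(\langle\delta_i,\delta'_j\rangle)_{i,j}.$$

The right side has rank $r$ over every residue field of $R[1/p]$. So its $r\times r$ minors generate the unit ideal. Each of them is a multiple of an $r\times r$ minor of $Y$. Hence the $e(\delta_i)$ generate $\mathcal OB_{\rm cris}\otimes V$, and $V$ is crystalline by (F4). ∎

## 8. Conclusion

**Proof of the Theorem.** The functor $N\mapsto T(N)$ is fully faithful by Proposition 6.1 and (F2). It takes values in crystalline lattices by Proposition 7.1. Every crystalline lattice is in its essential image by Proposition 5.1.

Proposition 6.1, applied to the identity of $M(T)$, gives the uniqueness of $N(T)$. So the quasi-inverse is given by (1), and it is the functor $\mathbf N_R$ of [A3]. ∎

**Corollary** ([A3, Theorem 1.9]). *Let $N=N(T)$ and $\mathrm{Fil}^kN=\{y\in N:\varphi(y)\in[p]_q^kN\}$. Under the isomorphism $(N/\mu N)[1/p]\cong D$ of Proposition 5.1, the image of $(\mathrm{Fil}^kN)[1/p]$ is $\mathrm{Fil}^kD$.*

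*Proof.* Choose $h\ge-k$ with $\mu^hN\subset\mathbb A\otimes T$, and let $y\in N$. Since $[p]_q\in\mathcal B^\times$, the element $[p]_q^{-k}\varphi(y)$ lies in $\mathcal B\otimes D$. So by (1) and (F1),

$$y\in\mathrm{Fil}^kN\iff\varphi(\mu^hy)\in[p]_q^{h+k}\mathbb A\otimes T\iff\mu^hy\in\xi^{h+k}\mathbb A\otimes T\iff y\in\xi^kB_{\rm dR}^+\otimes V.$$

By (4), this says that

$$\mathrm{Fil}^kN=N\cap\bigoplus_i\mu^{\max(k-i,0)}\mathcal B\otimes D^i .$$

So its image in $D$ lies in $\mathrm{Fil}^kD$. Conversely, Proposition 5.1 gives $\mathcal B\otimes D=N[1/p]+\mu^m(\mathcal B\otimes D)$ for every $m$. Taking $m$ large, we see that every element of $\mathrm{Fil}^kD$ lifts to $(\mathrm{Fil}^kN)[1/p]$. ∎
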